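\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}_{\phi}}
\newcommand{\Wild}{\mathcal{W}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[A short proof of the CLT for the modulus of continuity]
{A short proof of the central limit theorem for the modulus of continuity
of averages in transversal unimodal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_t$ be a transversal family of mixing piecewise expanding unimodal
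maps, with absolutely continuous invariant probabilities $\mu_t$, and let
$\phi$ be a Lipschitz observable with nonzero variance. De Lima and Smania
proved that the Newton quotients of $\RR(t)=\int\phi\,d\mu_t$, divided by
$\sqrt{-\log|h|}$ and by an explicit function of $t$, are asymptotically
Gaussian in the parameter. We give a short proof which uses no limit theorem
in parameter space. On a parameter interval that shrinks slowly with $h$, the
critical orbit is shadowed by an orbit of one fixed map whose starting point
is almost distributed according to the invariant measure. The theorem then
follows from the classical invariance principle for that map. The proof needs
only a $C^1$ family of $C^3$ maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Suppose that each map in a family $f_t$ has a physical measure $\mu_t$. The
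\emph{linear response problem} concerns the regularity in $t$ of the averages
$$\RR(t)=\int\phi\,d\mu_t .$$
For smooth uniformly hyperbolic systems they are differentiable, by Ruelle
\cite{ruelle}. For piecewise expanding unimodal maps, Keller \cite{keller}
obtained the modulus of continuity $|h|\log(1/|h|)$, and Baladi and Smania
\cite{bs,bsc} showed that differentiability is governed by the number
$$J_t=\sum_{0\le k<p_t}\frac{v_t(f_t^k(c))}{Df_t^k(f_t(c))}.$$
Here $c$ is the critical point, $v_t=\partial_tf_t$, and $p_t$ is the least
period of $c$, with $p_t=\infty$ if $c$ is not periodic. Linear response holds
where $J_t$ vanishes, under suitable smoothness assumptions. The family is
\emph{transversal} if $J_t\ne0$ for every $t$.

De Lima and Smania \cite{dls} described the Newton quotients of $\RR$ in the
transversal case. Let $m$ be the Lebesgue measure and let $\mu_t=\rho_tm$ be
the absolutely continuous invariant probability of $f_t$. Put
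\begin{gather*}
\phi_t=\phi-\RR(t),\qquad
\sigma_t^2=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}\phi_t\circ f_t^j\Big)^2d\mu_t,\\
L_t=\int\log|Df_t|\,d\mu_t,\qquad \ell_t=L_t^{-1/2},\qquad
S_t=\lim_{x\to f_t(c)^-}\rho_t(x),
\end{gather*}
and $\Psi(t)=\sigma_tS_tJ_t\ell_t$. Let $\Gauss$ be the standard normal
distribution function.

\begin{theorem}\label{main}
Let $f_t$, $t\in[a,b]$, be a transversal $C^1$ family of mixing piecewise
expanding $C^3$ unimodal maps. Let $\phi$ be a Lipschitz function with
$\sigma_t\neq0$ for all $t$, and set
$$X_h(t)=\frac{\RR(t+h)-\RR(t)}{\Psi(t)\,h\sqrt{-\log|h|}}.$$
Then, for every $y\in\mathbb R$,
$$\lim_{h\to0}\frac{m\{t\in[a,b]\colon t+h\in[a,b],\ X_h(t)\le y\}}{b-a}=\Gauss(y).$$
\end{theorem}

\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, there is no set of positive Lebesgue
measure on which $\RR$ is Lipschitz.
\end{cor}

For $C^2$ families of $C^4$ maps these are Theorem 1.1 and Corollary 1.2 of
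\cite{dls}. The proof there compares the Newton quotient with a Birkhoff sum
along the critical orbit, through a combinatorial study of cylinders in
parameter space. It then invokes Schnellmann's almost sure invariance
principle in the parameter \cite{sch2}. Contreras \cite{contreras} obtained a
law of the iterated logarithm for $\RR$, also by a reduction to \cite{sch2}.

Our proof uses neither the cylinder estimates nor \cite{sch2}. Only about
$N=\log(1/|h|)$ iterates influence the Newton quotient, and $o(\sqrt N)$ of
them may be discarded. This leaves room to restrict $t$ to an interval of
length $\exp(-O(N^{1/5}))$ around a fixed parameter $t_0$. For most $t$ in that
interval, the whole relevant piece of the critical orbit stays away from $c$
and is shadowed by an orbit of $f_{t_0}$. The starting point of this orbit has
almost the law $\mu_{t_0}$ (Proposition \ref{coupling}). So the central limit
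theorem on the small interval is inherited from the single map $f_{t_0}$, and
an integration in $t_0$ gives Theorem \ref{main}. The only dynamical results
that we quote are the classical facts (F1)--(F3) of Section \ref{sec:fam},
each of which concerns one map. The method is distributional, and does not
recover the almost sure statements of \cite{sch2,contreras}.

Several ingredients come from earlier work. The splitting into a Wild and a
Tame part, the stopping time at scale $h$, the estimate \eqref{eq:sum} and the
use of a random change of time are adapted from \cite{dls}. The description of
$\rho_t$ in Lemma \ref{density}, and the integration by parts that exploits
it, are due in substance to Baladi \cite{baladi}. Lemma \ref{uniform}.A is the
stability argument of Keller and Liverani \cite{keller,kl}. The comparison of
parameter and space derivatives goes back to Benedicks and Carleson \cite{bc},
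and Schnellmann \cite{sch1,sch2} uses it to pass from short parameter
intervals to the phase space of one map. Orbits of two nearby maps with a
common itinerary and a common endpoint are matched in \cite{contreras}. The
increments of primitives of Birkhoff sums of a fixed map, which we meet in
Section \ref{sec:wild}, are studied in \cite{gs}. What we add is a single
coupling, accurate in total variation over the whole relevant time range,
which makes a limit theorem in the parameter unnecessary.

\section{Unimodal families and their invariant densities}\label{sec:fam}

A \emph{piecewise expanding $C^r$ unimodal map} is a continuous map
$f\colon[0,1]\to[0,1]$ with $f(0)=f(1)=0$ which is $C^r$ on $[0,c]$ and on
$[c,1]$ and satisfies $\inf|Df|>1$. It is \emph{mixing} if it is topologically
mixing on $[f^2(c),f(c)]$. A \emph{$C^1$ family} is a $C^1$ curve of such maps,
with the same $c\in(0,1)$, in the Banach space of continuous functions that
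are $C^r$ on both sides of $c$.

We write $\PF_f$ for the transfer operator, so that
$\int\psi\,\PF_fg\,dm=\int(\psi\circ f)g\,dm$, and we put
$\|g\|_{BV}=\var g+\|g\|_1$. For $g\in BV$, we denote by $dg$ its derivative,
a finite signed measure on $(0,1)$. The following facts are classical.

\begin{itemize}
\item[(F1)] If $F$ is a piecewise $C^2$ interval map with $\inf|DF|>1$, then
$$\var\PF_Fg\le\frac{2}{\inf|DF|}\var g+K\|g\|_1,$$
where $K$ depends only on an upper bound for $|D^2F|$ and a lower bound for
the lengths of the intervals of monotonicity \cite{ly}.
\item[(F2)] A mixing piecewise expanding $C^3$ unimodal map $f$ has a unique
absolutely continuous invariant probability $\mu=\rho m$. It is ergodic,
$\rho\in BV$, and
$\|\PF_f^ng-\rho\int g\,dm\|_{BV}\le C\theta^n\|g\|_{BV}$ for some $C$ and
some $\theta<1$. See \cite{hk} and \cite[Section 2]{baladi}.
\item[(F3)] For such $f$, let $\psi$ be Lipschitz, with $\int\psi\,d\mu=0$ and
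asymptotic variance $\sigma^2>0$. The Birkhoff sums of $\psi$ satisfy the
invariance principle under $\mu$ \cite[Theorem 5]{hk}. Hence
\cite[Theorem 14.4]{bil}, if $N_j\to\infty$ and $\nu_j$ are integer valued
measurable functions with $\nu_j/N_j\to\alpha\in(0,\infty)$ in measure, then
$N_j^{-1/2}\sum_{n<\nu_j}\psi\circ f^n$ converges in law to a centred Gaussian
of variance $\alpha\sigma^2$.
\end{itemize}

From now on $f_t$ and $\phi$ are as in Theorem \ref{main}, and
$\PF_t=\PF_{f_t}$. Choose $\lambda>1$ and $\Lambda\ge2$ with
$\lambda\le|Df_t|\le\Lambda$ for all $t$, and let $V=\sup_{t,x}|v_t(x)|$. If
$x$ and $y$ are on the same side of $c$, then
\begin{equation}\label{eq:onestep}
\Big|\log\frac{Df_s(x)}{Df_t(y)}\Big|\le C(|s-t|+|x-y|).
\end{equation}
Let $B$ be an interval with $c\notin f_t^j(B)$ for $0\le j<n$. Summing a
geometric series, we see that $\log|Df_t^n|\circ(f_t^n|_B)^{-1}$ is Lipschitz
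with a uniform constant. So, for $x\in B$ and every interval $B'\subset B$,
\begin{equation}\label{eq:dist}
|f_t^n(B)|\le C|Df_t^n(x)|\,|B|,\qquad
\|\PF_t^n\one_{B'}\|_{BV}\le C/|Df_t^n(x)|.
\end{equation}

Let $c_n(t)=f_t^n(c)$. Let $P_n$ be the closed set of parameters with
$c_j(t)=c$ for some $1\le j\le n$, and let $P=\bigcup_nP_n$. By induction,
\begin{equation}\label{eq:lip}
|c_n(s)-c_n(t)|\le V\Lambda^n|s-t|.
\end{equation}
Outside $P_{n-1}$ the function $c_n$ is $C^1$, and
\begin{equation}\label{eq:der}
c_n'(t)=Df_t^{n-1}(c_1(t))\,J_{t,n},\qquad
J_{t,n}=\sum_{k=0}^{n-1}\frac{v_t(c_k(t))}{Df_t^k(c_1(t))}.
\end{equation}
On $P_n\setminus P_{n-1}$ we have $J_{t,n}=J_t\neq0$, so this set is discrete.
Thus $P$ is countable.

The function $w_u=v_u/Df_u$ vanishes at $0$ and $1$, and it is $C^2$ on each
side of $c$, with uniform bounds. For $\psi\in C^1$ we have
$\partial_u(\psi\circ f_u)=(\psi\circ f_u)'w_u$. An integration by parts gives,
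for $g\in BV$,
\begin{equation}\label{eq:parts}
\int(\psi\circ f_s-\psi\circ f_t)\,g\,dm
=-\int_t^s\Big(\int\psi\circ f_u\;d(w_ug)\Big)du .
\end{equation}
By approximation this holds for all continuous $\psi$. In particular
\begin{equation}\label{eq:weak}
\|(\PF_s-\PF_t)g\|_1\le C|s-t|\,\|g\|_{BV}.
\end{equation}

\begin{lemma}\label{uniform}
Every $t_*\in(a,b)\setminus P$ is interior to a compact interval
$I\subset(a,b)$ with the following properties.
\begin{itemize}
\item[A.] There are $C$ and $\theta<1$ such that, for all $t\in I$, we have
$\|\rho_t\|_{BV}\le C$ and
$\|\PF_t^ng-\rho_t\int g\,dm\|_{BV}\le C\theta^n\|g\|_{BV}$.
\item[B.] There is $n_*$ such that $I\cap P_{n_*}=\emptyset$ and $|c_n'|\ge1$
on $I\setminus P_{n-1}$ for all $n\ge n_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p$ with $\lambda^p>2$. Given a maximal interval of monotonicity of
$f_t^p$, some $f_t^j$ with $j<p$ sends one endpoint to $c$ and the other into
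$\{0,1,c_1(t),\dots,c_{p-1}(t)\}$. So the lengths of these intervals are
bounded below for $t$ near $t_*$. For such $t$, (F1) gives
$\|\PF_t^ng\|_{BV}\le C\beta^n\|g\|_{BV}+C\|g\|_1$ with uniform $C$ and
$\beta<1$, and this bounds $\|\rho_t\|_{BV}$. If $\int g\,dm=0$, then
\eqref{eq:weak} and (F2) for $f_{t_*}$ give
$$\|\PF_t^{2n}g\|_{BV}\le C\beta^n\|\PF_t^ng\|_{BV}+C\|\PF_t^ng\|_1
\le C(\beta^n+\theta^n+n|t-t_*|)\|g\|_{BV}.$$
Choose $n$, and then $I$, so that the right side is at most
$\frac12\|g\|_{BV}$. Iterating, we get A with new constants.

For $n\ge n_*$ we have $|J_{t,n}-J_{t,n_*}|\le C\lambda^{-n_*}$, and
$J_{t,n_*}$ is continuous at $t_*$. Taking $n_*$ large and then $I$ small, we
get $I\cap P_{n_*}=\emptyset$ and
$|J_{t,n}|\ge|J_{t_*}|/2\ge\lambda^{1-n_*}$. Now B follows from
\eqref{eq:der}.
\end{proof}

Countably many of these intervals cover almost all of $[a,b]$. We fix one of
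them, $I$, and allow constants to depend on it.

Let $\Phi_{t,n}=\sum_{j<n}\phi_t\circ f_t^j$. For $t\in I$, the integral
$\int\phi_t\,\PF_t^jg\,dm$ is bounded both by $C\|g\|_1$ and by
$C\theta^j\|g\|_{BV}$. Therefore, for all integers $n,p\ge0$,
\begin{equation}\label{eq:sum}
\Big|\int\Phi_{t,n}\,g\,dm\Big|\le C\big(p\|g\|_1+\theta^p\|g\|_{BV}\big).
\end{equation}
Since $\mu_s$ is $f_s$-invariant and
$\Phi_{t,n}-\Phi_{t,n}\circ f_t=\phi_t-\phi_t\circ f_t^n$, we also have, for
$s,t\in I$,
\begin{equation}\label{eq:resp}
\RR(s)-\RR(t)=\int(\Phi_{t,n}\circ f_s-\Phi_{t,n}\circ f_t)\,\rho_s\,dm+O(\theta^n).
\end{equation}
With \eqref{eq:parts}, this gives
\begin{equation}\label{eq:keller}
|\RR(s)-\RR(t)|\le C(n|s-t|+\theta^n).
\end{equation}

\begin{lemma}\label{density}
Let $t\in I\setminus P$. Then $\rho_t$ is continuous at $c$,
$$S_t=\frac{\rho_t(c)}{|Df_t(c-)|}+\frac{\rho_t(c)}{|Df_t(c+)|}>0,$$
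and
$$d\rho_t=\sum_{j\ge0}g_j\,m-\sum_{k\ge1}\frac{S_t}{Df_t^{k-1}(c_1(t))}\,\delta_{c_k(t)},$$
where $\|g_j\|_1\le C\lambda^{-j}$ and $\|g_j\|_{BV}\le C^{j+1}$, uniformly
in $t$.
\end{lemma}

\begin{proof}
We omit $t$ from the notation. If $c_1=1$, then $v(c)=0$ because the parameter
is interior, and $v(c_k)=0$ for all $k\ge1$, which contradicts $J\ne0$. So $f$
maps $(0,1)$ into itself. For $\psi\in C^1$ with compact support in $(0,1)$,
$$\int\psi\,d\rho=-\int\psi'\,d\mu=-\int(\psi\circ f)'\frac{\rho}{Df}\,dm
=\int\psi\circ f\;d\Big(\frac{\rho}{Df}\Big).$$
By the Leibniz rule, this says that
$$d\rho=T(d\rho)+g_0\,m-\kappa\,\delta_{c_1},$$
where
$$T\eta=f_*\Big(\frac{\one_{x\ne c}}{Df}\,\eta\Big),\quad
g_0=\PF\big(\rho\,(1/Df)'\big),\quad
\kappa=\frac{\rho(c-)}{|Df(c-)|}+\frac{\rho(c+)}{|Df(c+)|}.$$
The operator $T$ has norm at most $1/\lambda$ on finite measures. Moreover
$T(gm)=\PF(g/Df)m$ and $T\delta_{c_k}=\delta_{c_{k+1}}/Df(c_k)$ for $k\ge1$.
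The Neumann series gives the formula for $d\rho$, with $\kappa$ in place of
$S$ and with $g_{j+1}=\PF(g_j/Df)$. The bounds on $g_j$ follow, since $\PF$ is
uniformly bounded on $BV$.

As $c$ is not periodic, $d\rho$ has no atom at $c$. Also $c_k\ne c_1$ for
$k\ge2$, and $\rho$ vanishes to the right of $c_1$. Hence $S=\kappa$. Suppose
that $\kappa=0$. Then $\rho$ is continuous on $(0,1)$ and $\rho(c)=0$. Since
$\PF\rho=\rho$ implies $\rho\le\Lambda\,\rho\circ f$, the density vanishes at
all iterated preimages of $c$. These are dense because $f$ is expanding, so
$\rho=0$, which is absurd.
\end{proof}

\begin{lemma}\label{cont}
The functions $J_t$, $S_t$, $L_t$ and $\sigma_t$ are continuous on
$I\setminus P$.
\end{lemma}

\begin{proof}
The series for $J_t$ converges uniformly. By Lemma \ref{uniform}.A,
$\PF_t^n1\to\rho_t$ in the supremum norm, uniformly in $t$. For fixed $n$, the
map $t\mapsto\PF_t^n1\in L^1$ is continuous, and so is $t\mapsto\PF_t^n1(c)$
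outside $P_n$. Thus $\rho_t\in L^1$ and $\rho_t(c)$ are continuous, which
settles $L_t$ and $S_t$. Finally
$\sigma_t^2=\int\phi_t^2\,d\mu_t+2\sum_{n\ge1}\int\phi_t\cdot\phi_t\circ f_t^n\,d\mu_t$,
and this series converges uniformly by Lemma \ref{uniform}.A.
\end{proof}

\section{Good parameters}

To a small $h\neq0$ we attach the scales
$$N=\log(1/|h|),\qquad q=\lfloor N^{1/5}\rfloor,\qquad
M=\lfloor N^2\rfloor,\qquad\eps=\Lambda^{-2q}.$$
For any fixed $\beta\in(0,1)$ and $K>1$ they satisfy, as $h\to0$,
$$q^2=o(\sqrt N),\qquad M\beta^q\to0,\qquad K^q\beta^{q^2}\to0,\qquad
M|h|\to0,\qquad \beta^M=o(|h|).$$
We use these relations without comment, and we always take $|h|$ small.

\begin{definition}
An interior point $t_0$ of $I$ is \emph{good} if
$\operatorname{dist}(t_0,P_n)>2\Lambda^{-2n}$ for all large $n$. Its
\emph{window} is $W=[t_0-\eps,t_0+\eps]$, and $\Prob$ is the normalized
Lebesgue measure on $W$.
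\end{definition}

Note that a good parameter does not belong to $P$. The symbols $O(\cdot)$ and
$o(\cdot)$ below refer to $h\to0$. They may depend on $I$ and on $t_0$, but are
uniform in all other variables.

\begin{lemma}\label{good}
Almost every $t_0\in I$ is good. If $t_0$ is good, then $|c_n(t)-c|\ge\eps$
for all $t\in W$ and $1\le n\le q$.
\end{lemma}

\begin{proof}
For $n>n_*$, the function $c_n$ is strictly monotone on each component of
$I\setminus P_{n-1}$, so each component contains at most one point of $P_n$. By
induction, $I\cap P_n$ has fewer than $2^n$ points. Since
$\sum_n2^n\Lambda^{-2n}<\infty$, the Borel--Cantelli lemma gives the first
claim.

If $t\in W$ and $n_*\le n\le q$, then on $[t-\eps,t+\eps]$ the function $c_n$
omits the value $c$ and satisfies $|c_n'|\ge1$. Hence $|c_n(t)-c|\ge\eps$. For
$1\le n<n_*$, the function $|c_n-c|$ is bounded below on $I$.
\end{proof}

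\section{Splitting the Newton quotient near a good parameter}

We now state the three propositions from which Theorem \ref{main} follows. Let
$t\in I$ and $s=t+h\in I\setminus P$. The contribution of the jumps of $\rho_s$
to the Newton quotient is, up to a small error, the \emph{Wild part}
$$\Wild(t,h)=\sum_{k=0}^{q-1}\frac{S_s}{Df_s^k(c_1(s))}\;
\frac1h\int_{f_t(c_k(s))}^{f_s(c_k(s))}\Phi_{t,M}\,dm .$$
What remains, the \emph{Tame part}, is bounded.

\begin{proposition}\label{tame}
If $t\in I$ and $s=t+h\in I\setminus P$, then
$$\frac{\RR(t+h)-\RR(t)}{h}=\Wild(t,h)+O(1).$$
\end{proposition}

The proof is in Section \ref{sec:tame}. Call $t$ \emph{safe} if
$|c_n(t)-c|\ge\eps$ for $1\le n\le M$. For safe $t$, let $\tau=\tau(t,h)$ be the
least integer with $|Df_t^\tau(c_1(t))|\ge\eps^2/|h|$. Then
\begin{equation}\label{eq:tau}
\eps^2/|h|\le|Df_t^\tau(c_1(t))|\le\Lambda\eps^2/|h|,\qquad N/C\le\tau\le CN.
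\end{equation}

\begin{proposition}\label{wild}
If $t\in I$ is safe and $s=t+h\in I\setminus P$, then
$$\Wild(t,h)=\big(S_sJ_s+o(1)\big)\sum_{n=1}^{\tau}\phi_t(c_n(t))+O(q^2).$$
\end{proposition}

This is proved in Section \ref{sec:wild}. The last proposition, proved in
Section \ref{sec:shadow}, shows that most parameters in a window are safe, and
that their critical orbits imitate a stationary orbit of a single map.

\begin{proposition}\label{coupling}
Let $t_0$ be good, $f=f_{t_0}$, $\mu=\mu_{t_0}$ and $r=q+q^2$. For every small
$h$ there are a compact set $\Omega\subset W$ and a continuous map
$z\colon\Omega\to[0,1]$ with the following properties.
\begin{itemize}
\item[A.] Every $t\in\Omega$ is safe.
\item[B.] For $t\in\Omega$ and $0\le n\le M-r$, the points $c_{r+n}(t)$ and
$f^n(z(t))$ are on the same side of $c$, at distance $O(\eps)$ from each other.
\item[C.] $\Prob(z^{-1}(E))\ge\mu(E)-o(1)$, uniformly over Borel sets
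$E\subset[0,1]$.
\end{itemize}
\end{proposition}

\section{Proof of the Central Limit Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a good parameter $t_0$ and use the notation of Proposition
\ref{coupling}. We first show that
\begin{equation}\label{eq:local}
\lim_{h\to0}\Prob(X_h\le y)=\Gauss(y).
\end{equation}
Let $\nu(x)$ be the least $n$ with $|Df^n(x)|\ge1/|h|$, with the convention
$Df(c)=Df(c-)$, and put
$$Z_h(x)=\frac1{\sqrt N}\sum_{n<\nu(x)}\phi_{t_0}(f^n(x)).$$
By Birkhoff's theorem, $\nu/N\to1/L_{t_0}$ at $\mu$-almost every point. By
(F3), the law of $Z_h$ under $\mu$ converges to a centred Gaussian of variance
$\sigma_{t_0}^2\ell_{t_0}^2$. Apply property C to the set $\{Z_h\le y\}$ and to
its complement. We find that $\Prob(\Omega)\to1$ and that $Z_h\circ z$ has the
same limit law under $\Prob$.

Let $t\in\Omega$. By \eqref{eq:tau} we have $r<\tau<M$. Property B,
\eqref{eq:onestep} and \eqref{eq:tau} give
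$$\log|Df^{\tau-r}(z(t))|=\log|Df_t^{\tau-r}(c_r(t))|+O(M\eps)=N+O(q^2).$$
Since $|Df|\ge\lambda$, it follows that $\nu(z(t))=\tau+O(q^2)$. Taking $n=q$
in \eqref{eq:keller}, we get $\RR(t)-\RR(t_0)=o(1/M)$. Using B again, and that
$\phi$ is Lipschitz,
$$\sum_{n=1}^\tau\phi_t(c_n(t))=\sum_{n<\tau-r}\phi_{t_0}(f^n(z(t)))+O(q^2)
=\sqrt N\,Z_h(z(t))+O(q^2).$$
Discard the countably many $t$ for which $t$ or $t+h$ lies in $P$. For the
other $t\in\Omega$, Propositions \ref{tame} and \ref{wild} and Lemma
\ref{cont} yield
$$X_h(t)=\frac{(S_{t_0}J_{t_0}+o(1))\,Z_h(z(t))+o(1)}
{\sigma_{t_0}S_{t_0}J_{t_0}\ell_{t_0}+o(1)} .$$
As $\Psi(t_0)\neq0$, Slutsky's theorem gives \eqref{eq:local}.

Now let $E_h=\{t\in[a,b]\colon t+h\in[a,b],\ X_h(t)\le y\}$. The number $\eps$
does not depend on $I$ or on $t_0$, and by Fubini's theorem
$$m(E_h)=\int_a^b\frac{m(E_h\cap[t_0-\eps,t_0+\eps])}{2\eps}\,dt_0+O(\eps).$$
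The integrand lies in $[0,1]$. By \eqref{eq:local} and Lemma \ref{good},
applied to countably many intervals $I$, it tends to $\Gauss(y)$ for almost
every $t_0\in[a,b]$. Dominated convergence completes the proof.
\end{proof}

\section{Shadowing the orbit of the critical point}\label{sec:shadow}

\begin{proof}[Proof of Proposition \ref{coupling}]
\emph{Step 1. The window grows before it is folded.}
Let $t\in W$ and $1\le n\le q$. The points $c_n(t)$ and $c_n(t_0)$ are on the
same side of $c$, because $W\cap P_q=\emptyset$. By \eqref{eq:lip} their
distance is at most $V\Lambda^{-q}$. So \eqref{eq:onestep} gives
$$Df_t^{q-1}(c_1(t))=(1+o(1))\,Df^{q-1}(c_1(t_0)).$$
Moreover $J_{t,n}=J_{t_0}+o(1)$ for $n\ge q$ and $t\in W\setminus P_{n-1}$.
Indeed, for each fixed $j$ we have $J_{t,n}=J_{t,j}+O(\lambda^{-j})$, and
$J_{t,j}$ is continuous at $t_0$. Put $\Delta=Df^{q-1}(c_1(t_0))J_{t_0}$. By
\eqref{eq:der},
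\begin{equation}\label{eq:speed}
c_{q+n}'(t)=(1+o(1))\,\Delta\,Df_t^n(c_q(t))
\qquad(n\ge0,\ t\in W\setminus P_{q+n-1}).
\end{equation}
In particular $c_q$ maps $W$ diffeomorphically onto an interval $A$ with
\begin{equation}\label{eq:A}
|A|=(1+o(1))\,|\Delta|\,|W|\ge\lambda^q\eps/C.
\end{equation}

\emph{Step 2. Most orbits starting in $A$ avoid $c$.}
Let $\delta=(1+V/(\lambda-1))\eps$, so that $\delta\ge\eps$ and
$\lambda\delta-V\eps\ge\delta$. Consider the compact set
$$G=\{x\colon[x-\delta,x+\delta]\subset A\text{ and }|f^n(x)-c|\ge2\delta
\text{ for }0\le n\le M\}.$$
The functions $\PF_{t_0}^n1$ are uniformly bounded, so
$m\{x\colon|f^n(x)-c|<2\delta\}\le C\delta$ for each $n$. By \eqref{eq:A},
\begin{equation}\label{eq:G}
m(A\setminus G)\le CM\delta=o(|A|).
\end{equation}

\emph{Step 3. Each point of $G$ shadows a critical orbit.}
Say that $t\in W$ \emph{follows} $x\in G$ if
$$|c_{q+n}(t)-f^n(x)|\le\delta\quad(0\le n\le M)\qquad\text{and}\qquad
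c_{q+M}(t)=f^M(x).$$
In that case $c_{q+n}(t)$ and $f^n(x)$ are on the same side of $c$, and
$|c_{q+n}(t)-c|\ge\eps$. A point is determined by its itinerary up to time $M$
and its image under $f^M$. So $t$ follows at most one point, which we call
$\pi(t)$. The set of pairs $(t,\pi(t))$ is compact. Hence the domain $\Omega$
of $\pi$ is compact and $\pi$ is continuous.

We claim that $\pi(\Omega)=G$. Let $x\in G$ and
$B_n=[0,1]\cap[f^n(x)-\delta,f^n(x)+\delta]$. For $t\in W$ and $n<M$, the map
$f_t$ is monotone on $B_n$, expands by at least $\lambda$, and sends $0$ and
$1$ to $0$. So $f_t(B_n)$ contains every point of $[0,1]$ within
$\lambda\delta$ of $f_t(f^n(x))$. Since $|f_t(f^n(x))-f^{n+1}(x)|\le V\eps$, we
get $f_t(B_n)\supset B_{n+1}$. Thus
$$\xi(t)=(f_t|_{B_0})^{-1}\circ\dots\circ(f_t|_{B_{M-1}})^{-1}(f^M(x))$$
is a continuous function from $W$ to $B_0\subset A=c_q(W)$. By the intermediate
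value theorem, $c_q(t)=\xi(t)$ for some $t\in W$. This $t$ follows $x$, which
proves the claim.

\emph{Step 4. The law of $\pi$.}
Near any $t\in\Omega$, the map $\pi$ is the restriction to $\Omega$ of the
$C^1$ map $\zeta\circ c_{q+M}$, where $\zeta$ is a local inverse of $f^M$. By
\eqref{eq:speed} and \eqref{eq:onestep}, the derivative of this map at $t$ is
$$(1+o(1))\,\Delta\,\frac{Df_t^M(c_q(t))}{Df^M(\pi(t))}
=(1+o(1))\,\Delta\,e^{O(M\eps)}=(1+o(1))\,\Delta .$$
Let $F$ be a Borel set. By Step 3, $F\cap G$ is the image of $\pi^{-1}(F)$, so
$$m(F\cap G)\le(1+o(1))\,|\Delta|\,m(\pi^{-1}(F)).$$
Dividing by $|A|$ and using \eqref{eq:A} and \eqref{eq:G}, we obtain
\begin{equation}\label{eq:law}
\Prob(\pi^{-1}(F))\ge\frac{m(F\cap A)}{|A|}-o(1).
\end{equation}

Finally, put $z=f^{q^2}\circ\pi$. Properties A and B follow from Lemma
\ref{good} and Step 3. For $F=f^{-q^2}(E)$, (F2) and \eqref{eq:A} give
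$$\frac{m(F\cap A)}{|A|}=\frac1{|A|}\int_E\PF_{t_0}^{q^2}\one_A\,dm
=\mu(E)+O(\theta^{q^2}/\eps)=\mu(E)+o(1).$$
So C follows from \eqref{eq:law}.
\end{proof}

\section{The Wild part}\label{sec:wild}

\begin{proof}[Proof of Proposition \ref{wild}]
Write $\Sigma=\sum_{n=1}^\tau\phi_t(c_n(t))$. Fix $1\le k\le q$, and let
$x=f_t(c_{k-1}(s))$ and $y=f_s(c_{k-1}(s))$. We will show that
\begin{equation}\label{eq:short}
\int_x^y\Phi_{t,M}\,dm=(y-x)\,\Sigma+O(q^2|h|).
\end{equation}
Let $B$ be the smallest interval containing $x$, $y$ and $c_k(t)$. By
\eqref{eq:lip}, $|B|\le2V\Lambda^q|h|$. Put $i=\tau-k+1$. Suppose that
$0\le j\le i$ and that the first $j$ intervals $B,\dots,f_t^{j-1}(B)$ avoid
$c$. Then \eqref{eq:dist} and \eqref{eq:tau} give
$$|f_t^j(B)|\le C|Df_t^j(c_k(t))|\,|B|\le C|Df_t^\tau(c_1(t))|\,|B|
\le C\Lambda^q\eps^2<\eps.$$
Since $f_t^j(B)$ contains $c_{k+j}(t)$ and $t$ is safe, $f_t^j(B)$ avoids $c$
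too. By induction, this holds for all $j\le i$. Hence, on $B$,
$$\Phi_{t,i}=\sum_{n=k}^\tau\phi_t(c_n(t))+O(M\eps)=\Sigma+O(q).$$

We have $\Phi_{t,M}=\Phi_{t,i}+\Phi_{t,M-i}\circ f_t^i$. Let $B'$ be the
interval between $x$ and $y$, and let $g=\PF_t^i\one_{B'}$. Then
$\|g\|_1=|y-x|\le V|h|$. By \eqref{eq:dist} and \eqref{eq:tau},
$$\|g\|_{BV}\le\frac{C}{|Df_t^i(c_k(t))|}
=C\,\frac{|Df_t^{k-1}(c_1(t))|}{|Df_t^\tau(c_1(t))|}\le C\Lambda^{5q}|h|.$$
So \eqref{eq:sum} with $p=q^2$ shows that
$$\int_{B'}\Phi_{t,M-i}\circ f_t^i\,dm=\int\Phi_{t,M-i}\,g\,dm=O(q^2|h|).$$
This proves \eqref{eq:short}.

Now $(y-x)/h=v_s(c_{k-1}(s))+o(1)$. Multiply \eqref{eq:short} by
$h^{-1}S_s/Df_s^{k-1}(c_1(s))$, which is $O(\lambda^{-k}/|h|)$, and sum over
$1\le k\le q$. We get $\Wild(t,h)=(S_sJ_{s,q}+o(1))\Sigma+O(q^2)$, and
$J_{s,q}=J_s+o(1)$.
\end{proof}

\section{The Tame part}\label{sec:tame}

\begin{proof}[Proof of Proposition \ref{tame}]
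Write $\Phi=\Phi_{t,M}$ and $c_k=c_k(s)$. By \eqref{eq:resp} and
\eqref{eq:parts},
\begin{equation}\label{eq:quot}
\frac{\RR(s)-\RR(t)}{h}=-\frac1h\int_t^s\Big(\int\Phi\circ f_u\;d(w_u\rho_s)\Big)du+o(1).
\end{equation}
By Lemma \ref{density} and the Leibniz rule,
$$d(w_u\rho_s)=\Big(w_u'\rho_s+\sum_{j\ge0}w_ug_j\Big)m
-\sum_{k\ge0}\beta_k(u)\,v_u(c_k)\,\delta_{c_k},$$
where
$$\beta_0(u)=\frac{\rho_s(c)}{|Df_u(c-)|}+\frac{\rho_s(c)}{|Df_u(c+)|},\qquad
\beta_k(u)=\frac{S_s}{Df_s^{k-1}(c_1)\,Df_u(c_k)}\quad(k\ge1).$$

For the absolutely continuous part we use
$\int(\Phi\circ f_u)\,g\,dm=\int\Phi\,\PF_ug\,dm$ and \eqref{eq:sum}, with
$p=0$ for $w_u'\rho_s$ and $p=j^2$ for $w_ug_j$. Its contribution to
\eqref{eq:quot} is at most
$$C+C\sum_{j\ge0}\big(j^2\lambda^{-j}+\theta^{j^2}C^{j+1}\big)=O(1).$$

For the atoms, note that $\beta_k(s)=S_s/Df_s^k(c_1)=O(\lambda^{-k})$ and
$\beta_k(u)=\beta_k(s)+O(\lambda^{-k}|h|)$, for all $k\ge0$. Since
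$|\Phi|\le CM$, we may replace $\beta_k(u)$ by $\beta_k(s)$ and drop the terms
with $k\ge q$, at a cost of $O(M|h|+M\lambda^{-q})=o(1)$. What is left is
$$\sum_{k=0}^{q-1}\beta_k(s)\,\frac1h\int_t^s\Phi(f_u(c_k))\,v_u(c_k)\,du.$$
The substitution $x=f_u(c_k)$ turns this into $\Wild(t,h)$.
\end{proof}

\section{The function \texorpdfstring{$\RR$}{R} is Lipschitz only on null sets}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\RR$ is Lipschitz on a measurable set $K\subset[a,b]$. If $t$ and
$t+h$ are in $K$, then $|X_h(t)|\le C/(|\Psi(t)|\sqrt N)$. Moreover
$\Psi\ne0$ almost everywhere, and $m(K\setminus(K-h))\to0$. So, for every
$\eta>0$,
$$m(K)\le\liminf_{h\to0}m\{t\in[a,b]\colon t+h\in[a,b],\ -\eta<X_h(t)\le\eta\}.$$
By Theorem \ref{main}, the right side equals
$(b-a)(\Gauss(\eta)-\Gauss(-\eta))$. Letting $\eta\to0$ gives $m(K)=0$.
\end{proof}

\end{document}
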